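# A short proof of Smith's theorem on the wave trace and the regularity of potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. F. Smith proved that finite-order expansions of the relative wave trace of $-\Delta+V$ are equivalent to Sobolev regularity of $V$. We give a short, self-contained proof of the full theorem. The wave trace is determined by its values on Gaussians, and these values are heat traces. We write each term of the heat trace series as a Gaussian mean of a function with the required smoothness, and read off the wave trace. No wave kernel, Bessel function or oscillatory integral is computed.

## 1. The theorem

Let $V\in L^\infty_c(\mathbb R^d)$, possibly complex valued, and put $P=-\Delta+V$. Let $U_V(t)$ be the group on $\mathcal H=H^1\times L^2$ that propagates the Cauchy data $(u,\partial_tu)$ of $\partial_t^2u+Pu=0$. Put
$$W_V(\phi)=\int_{\mathbb R}\phi(t)U_V(t)\,dt,\qquad 
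X_d=\begin{cases}L^\infty_c,& d\le 3,\\ \{V\in L^\infty_c:\widehat V\in L^1\},& d\ge4.\end{cases}$$
For even $\phi$, write $\mathcal D\phi=t^{-1}\phi'$ and
$$\Lambda(f,\phi)=\int_0^\infty f(t)\,t^p\,\mathcal D^n\phi(t)\,dt,\qquad
(p,n)=\begin{cases}(4-d,\,0),& d\le4,\\ (1,\frac{d-3}2),& d\ge5\text{ odd},\\ (0,\frac{d-4}2),& d\ge 6\text{ even}.\end{cases}$$
In every case $p-2n=4-d$. Since $t\mathcal D=\partial_t$, the three cases of $\Lambda(\alpha_V,\phi)$ are exactly the three formulas for $\mu_{d,V}(\phi)$ in [1].

**Theorem** (Smith [1, Theorem 1.1]). *Let $m\ge0$ be an integer.*

**(a)** *If $V\in L^\infty_c$ and $\phi\in C_c^\infty(\mathbb R)$, then $W_V(\phi)-W_0(\phi)$ is trace class on $\mathcal H$. Its trace $T(\phi)$ defines an even distribution.*

**(b)** *There is a distribution $\nu_d$, depending only on $d$, and for each $V\in X_d$ a function $\alpha_V\in C([0,\infty))$, such that*
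$$T(\phi)=\nu_d(\phi)\int V\,dx+\Lambda(\alpha_V,\phi)\qquad\text{for all even }\phi\in C_c^\infty(\mathbb R).$$

**(c)** *If $V\in X_d\cap H^m$, then $\alpha_V\in C^{2m}([0,\infty))$ and*
$$\alpha_V(t)=\sum_{j=0}^m a_{j+2}(V)\,t^{2j}+o(t^{2m}),$$
*where $a_{j+2}(V)$ is the heat invariant $c_{j+2}(V)$ times a nonzero constant depending only on $d$ and $j$.*

**(d)** *Conversely, suppose that $V\in X_d$ is real and that $\alpha_V(t)=\sum_{j<m}b_jt^{2j}+O(t^{2m})$ on $[0,1]$ for some $b_j\in\mathbb C$. Then $V\in H^m$, so (c) applies.*

The heat invariant $c_j(V)$ is the coefficient of $\tau^j$ in the expansion of $(4\pi\tau)^{d/2}\operatorname{Tr}(e^{-\tau P}-e^{\tau\Delta})$ as $\tau\to0$. Given $\nu_d$, the function $\alpha_V$ is unique. Indeed, every even $\psi\in C_c^\infty$ equals $\mathcal D\phi$ for the even test function $\phi(t)=\int_{-\infty}^t s\psi(s)\,ds$.

### Previous work and what is new

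For smooth $V$ the heat and wave expansions are classical; see [4, 5]. For bounded $V$, the heat trace analogue of the theorem is due to Smith and Zworski [2], and Smith [3] extended it to manifolds. The only proof of the wave theorem that I know of is the original one, which takes up most of the 36-page paper [1]. It evaluates the Born series of the wave group term by term.

What is new here is the proof. As noted in [1], the asymptotic expansion of the heat trace does not imply that of the wave trace. However, the exact heat trace for all $\tau>0$ does determine the wave trace, and Proposition 6 puts it in a form that can be inverted by inspection. The steps compare as follows, with section numbers from the arXiv version of [1].

| Step | In [1] | Here |
|---|---|---|
| Trace class property | Schatten estimates on a torus and repeated integration by parts in the Born series (§2) | A resolvent identity |
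| Form of the trace | Regularised traces, divided differences, Bessel functions and oscillatory integrals, split by the parity of $d$ and the sign of $2k-d$ (§§3–6) | One Gaussian integral for all $d$ and $k$ |
| Bounded $V$, $d\le3$ | Three wave kernel calculations and Gagliardo–Nirenberg inequalities (§9) | One use of polar coordinates, needed only for $m\le1$ |
| Converse | Explicit quadratic term and signs of Taylor remainders, split by dimension (§7) | One finite difference |

Several ingredients have precedents.

- The Gaussian formula leading from the wave equation to the heat equation is classical [6]. It is applied to traces, in that direction, in [1, 5].
- Lemma 4 is the expanded Feynman–Kac formula. It and its Fourier form appear in essence in [2, 4].
- The frequency estimate in Proposition 6 is that of [1]. For $d=3$, the law of $u$ in Lemma 5 is a normalisation of a measure obtained in [1] from the wave kernel. For related one-dimensional sampling identities, see [7].
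- The induction with Fatou's lemma in (d) comes from [2]. The finite difference is the classical moment test for characteristic functions [8, §2.3].

No result of these works is assumed. We use only textbook facts about operator semigroups, trace class operators, Fourier transforms and Gaussian vectors. Operator integrals are taken in the strong sense. They commute with the trace when the trace norm of the integrand is integrable. We write $\langle x\rangle=(1+|x|^2)^{1/2}$.

## 2. The heat trace determines the wave trace

Let $\lambda=1+\|V\|_\infty$, $R=(\lambda+P)^{-1}$ and $R_0=(\lambda-\Delta)^{-1}$. Both resolvents are bounded from $L^2$ to $H^2$. Let $\chi$ be the indicator function of $\operatorname{supp}V$.

**Lemma 1.** *The operators $R^{2d}\chi$, $R_0^{2d}\chi$ and $\chi R_0^{2d}$ are trace class on $L^2$.*

*Proof.* The kernel of $R_0$ is positive. Hence the kernels of $R_0$ and of $R=\sum_{j\ge0}R_0(-VR_0)^j$ are dominated by that of
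$$\sum_{j\ge0}\|V\|_\infty^jR_0^{j+1}=(1-\Delta)^{-1}.$$
The kernels of $R^d$ and $R_0^d$ are therefore dominated by $B(x-y)$, where $\widehat B=\langle\xi\rangle^{-2d}$. Since $\widehat B\in H^d$, we have $\langle x\rangle^dB\in L^2$. Also $\langle x\rangle^{-d}\in L^2$. So both factors in
$$R^{2d}\chi=\big(R^d\langle x\rangle^{-d}\big)\big(\langle x\rangle^dR^d\chi\big)$$
have square integrable kernels. The same argument applies to $R_0^{2d}\chi$, whose adjoint is $\chi R_0^{2d}$. ∎

Let $\mathcal E$ be the Fréchet space of smooth functions on $\mathbb R$ for which all the seminorms $\sup_t e^{a|t|}|\phi^{(j)}(t)|$, $a,j\in\mathbb N_0$, are finite. It contains $C_c^\infty$ and the Gaussians
$$\gamma_\tau(t)=(4\pi\tau)^{-1/2}e^{-t^2/4\tau},\qquad\tau>0.$$

**Proposition 2.** *For $\phi\in\mathcal E$, the operator $W_V(\phi)-W_0(\phi)$ is trace class on $\mathcal H$. Its trace $T$ is an even continuous functional on $\mathcal E$, and*
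$$T(\gamma_\tau)=2\operatorname{Tr}_{L^2}(e^{-\tau P}-e^{\tau\Delta}).\tag{1}$$
*In particular, part (a) holds.*

*Proof.* Let $\mathbf V(f,g)=(0,Vf)$, a bounded operator on $\mathcal H$. The groups $U_V$ and $U_0$ have norms $O(e^{C|t|})$, and Duhamel's formula reads
$$U_V(t)-U_0(t)=-\int_0^tU_0(t-s)\,\mathbf V\,U_V(s)\,ds.$$
We let scalar operators act on both components of $\mathcal H$. The wave equation gives $PW_V(\phi)=-W_V(\phi'')$ in the sense of distributions. Thus both components of $W_V(\phi)(f,g)$ lie in $H^2$, and $W_V(\phi)=RW_V(\lambda\phi-\phi'')$. The same holds for $W_0$ and $R_0$. With $N=4d$ and $\psi=(\lambda-\partial_t^2)^N\phi$, iteration gives
$$W_V(\phi)-W_0(\phi)=(R^N-R_0^N)\,W_V(\psi)+\int\psi(t)\,R_0^N\big(U_V(t)-U_0(t)\big)\,dt.\tag{2}$$

For the first term, the resolvent identity gives
$$R^N-R_0^N=-R\sum_{j=0}^{N-1}R^j\,V\,R_0^{N-j}.$$
In each summand one exponent is at least $2d$, so the sum is trace class on $L^2$ by Lemma 1. Since $R$ maps $L^2$ boundedly into $H^1$, the operator $R^N-R_0^N$ is trace class on $\mathcal H$.

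For the second term, $R_0$ commutes with $U_0$, and $R_0^N\mathbf V$ is trace class on $\mathcal H$ by Lemma 1. By Duhamel's formula, $R_0^N(U_V(t)-U_0(t))$ has trace norm $O(e^{C|t|})$.

The trace norm of (2) is therefore at most $C\int e^{C|t|}|\psi(t)|\,dt$, so $T$ is continuous on $\mathcal E$. It is even because conjugation by $(f,g)\mapsto(f,-g)$ reverses time in both groups.

Since $\partial_\tau\gamma_\tau=\gamma_\tau''$, the function $v(\tau)=W_V(\gamma_\tau)(f,g)$ solves $v'=-Pv$ with $v(0+)=(f,g)$. Hence $W_V(\gamma_\tau)-W_0(\gamma_\tau)$ acts on each component as $K=e^{-\tau P}-e^{\tau\Delta}$, and
$$T(\gamma_\tau)=\operatorname{Tr}_{H^1}K+\operatorname{Tr}_{L^2}K.$$
To see that these traces agree, let $\Pi_r$ be the Fourier projection onto $|\xi|\le r$. Then $\Pi_rK$ is trace class from $L^2$ to $H^1$, so by cyclicity it has the same trace on both spaces. As $r\to\infty$, $\Pi_r\to I$ strongly on both spaces, so $\Pi_rK\to K$ in both trace norms. ∎

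**Lemma 3.** *Let $S$ be a continuous linear functional on the even functions in $\mathcal E$. If $S(\gamma_\tau)=0$ for all $\tau>0$, then $S(\phi)=0$ for all even $\phi\in C_c^\infty$.*

*Proof.* Differentiating $S(e^{-zt^2})=0$ at $z=1$ gives $S(t^{2j}e^{-t^2})=0$ for all $j$. Summing the cosine series gives $S(e^{-t^2}\cos\omega t)=0$ for all real $\omega$. Fourier inversion applied to $e^{t^2}\phi$ gives
$$\phi(t)=\int h(\omega)\,e^{-t^2}\cos\omega t\,d\omega$$
with $h$ a Schwartz function. The difference quotients, the series and the integral all converge in $\mathcal E$. Hence $S(\phi)=0$. ∎

## 3. The heat trace as an average over polygons

Let $G_s(x)=(4\pi s)^{-d/2}e^{-|x|^2/4s}$. For $k\ge1$, define a random polygon $Y=(Y_1,\dots,Y_k)$ in $\mathbb R^d$ as follows. Choose $s$ uniformly in the simplex
$$\Sigma_k=\{s_j>0,\ s_1+\dots+s_k=1\},$$
which has volume $1/(k-1)!$ for the measure $ds_1\cdots ds_{k-1}$. Given $s$, put $Y_1=0$ and let $(Y_2,\dots,Y_k)$ have the centred Gaussian density
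$$(4\pi)^{d/2}\prod_{j=1}^kG_{s_j}(y_{j+1}-y_j),\qquad y_1=y_{k+1}=0.\tag{3}$$
By the semigroup law its total mass is $(4\pi)^{d/2}G_1(0)=1$. In probabilistic terms, $Y$ is a Brownian loop sampled at uniform times. Finally, put
$$F_k(y_1,\dots,y_k)=\int_{\mathbb R^d}V(x+y_1)\cdots V(x+y_k)\,dx.$$

**Lemma 4.** *For $V\in L_c^\infty$ and every $\tau>0$,*
$$T(\gamma_\tau)=2(4\pi\tau)^{-d/2}\sum_{k\ge1}\frac{(-\tau)^k}{k!}\,\mathbb E\,F_k(\sqrt\tau\,Y).\tag{4}$$

*Proof.* Iterating Duhamel's formula for the heat equation gives
$$e^{-\tau P}-e^{\tau\Delta}=\sum_{k\ge1}(-\tau)^k\int_{\Sigma_{k+1}}e^{\tau s_0\Delta}\,V\,e^{\tau s_1\Delta}\cdots V\,e^{\tau s_k\Delta}\,ds.$$
Write $e^{a\Delta}=R_0^{2d}(\lambda-\Delta)^{2d}e^{a\Delta}$. Lemma 1 then shows that $\chi e^{a\Delta}$ and its adjoint have trace norm $O(1+a^{-2d})$. Some $s_j$ is at least $1/(k+1)$, so the integrand has trace norm at most $C_\tau k^{2d}\|V\|_\infty^k$. Since $\Sigma_{k+1}$ has volume $1/k!$, we may take the trace inside the sum and the integral.

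The integrand is the product of two Hilbert–Schmidt operators, namely $e^{\tau s_0\Delta}\chi$ and the remaining factor. Its trace is therefore found by integrating the kernels. By the semigroup law it equals $I(s_1,\dots,s_{k-1},s_k+s_0)$, where
$$I(s)=\int_{\mathbb R^{dk}}\prod_{j=1}^kV(x_j)\,G_{\tau s_j}(x_{j+1}-x_j)\,dx,\qquad x_{k+1}=x_1.$$
Taking $s_k+s_0$ as the new variable $s_k$, the integral over $\Sigma_{k+1}$ becomes $\int_{\Sigma_k}s_kI(s)\,ds$. Since $I$ is invariant under cyclic permutations, this equals $\frac1k\int_{\Sigma_k}I(s)\,ds$.

The substitution $x_j=x+\sqrt\tau\,y_j$, with $y_1=0$, gives
$$I(s)=(4\pi\tau)^{-d/2}\,\mathbb E\big[F_k(\sqrt\tau\,Y)\mid s\big].$$
Now (4) follows from (1). ∎

## 4. Each term is a Gaussian mean

For an integer $q\ge0$, let $\rho_q$ be the length of a centred Gaussian vector in $\mathbb R^{q+1}$ with covariance $2I$. Its density on $(0,\infty)$ is
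$$Z_q^{-1}r^qe^{-r^2/4},\qquad Z_q=\int_0^\infty r^qe^{-r^2/4}\,dr.$$
The direction of the vector is uniform on the unit sphere and independent of $\rho_q$.

**Lemma 5.** *Let $d\le3$, $k\ge2$ and $q\ge2k-3$. Then $Y$ has the same law as $\rho_qu$, where $u=(u_1,\dots,u_k)$ is independent of $\rho_q$, has the same law as $-u$, and satisfies $|u_j|\le1$.*

*Proof.* First let $d=3$ and $q=2k-3$. Then $G_s(y)=\ell_{|y|}(s)/(4\pi|y|)$, where
$$\ell_r(s)=\frac{r\,e^{-r^2/4s}}{\sqrt{4\pi s^3}},\qquad\int_0^\infty e^{-zs}\ell_r(s)\,ds=e^{-r\sqrt z}.$$
This standard Laplace transform shows that $\ell_r*\ell_{r'}=\ell_{r+r'}$. Integrating (3) over $\Sigma_k$ evaluates a $k$-fold convolution of this kind at $s=1$. So the density of $(Y_2,\dots,Y_k)$ is a constant times
$$\frac{|y|_*\,e^{-|y|_*^2/4}}{\prod_{j=1}^k|y_{j+1}-y_j|},\qquad |y|_*=\sum_{j=1}^k|y_{j+1}-y_j|.$$
The perimeter $|y|_*$ is a norm on $\mathbb R^{3k-3}$. In polar coordinates $y=ru$ with $|u|_*=1$, the law is the product of a symmetric measure in $u$ and
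$$r^{1-k}e^{-r^2/4}\,r^{3k-4}\,dr=r^{2k-3}e^{-r^2/4}\,dr.$$
Since $|u_j|\le|u|_*=1$, this proves the first case.

For $q>2k-3$, project a Gaussian vector from $\mathbb R^{q+1}$ onto $\mathbb R^{2k-2}$. This shows that $\rho_{2k-3}$ has the law of $\rho_q$ times an independent factor in $[0,1]$, which we absorb into $u$.

For $d=1,2$, note that (3) is a product over the coordinates of $\mathbb R^d$. So $Y$ is the projection of the three-dimensional polygon onto $\mathbb R^d$, and we project $u$ likewise. ∎

From now on $V\in X_d$ and $q_k=2k-4+p$. Let $M=(2\pi)^{-d}\|\widehat V\|_{L^1}$ if this is finite, and $M=\|V\|_\infty$ otherwise.

**Proposition 6.** *For each $k\ge2$ there is an even function $g_k$ on $\mathbb R$ such that*
$$\mathbb E\,F_k(\sqrt\tau\,Y)=\mathbb E\,g_k(\sqrt\tau\,\rho_{q_k})\qquad(\tau>0).\tag{5}$$
*For every $m\ge0$ with $V\in H^m$, we have $g_k\in C^{2m}(\mathbb R)$ and*
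$$\|g_k^{(j)}\|_\infty\le C_d\,k^{j+2}\,\|V\|_{H^m}^2M^{k-2}\qquad(0\le j\le2m).\tag{6}$$

*Proof.* **Case 1: $\widehat V\in L^1$ or $k=2$.** By Fourier inversion, or by Plancherel's theorem if $k=2$,
$$F_k(y)=\int e^{i\eta\cdot y}\,w(\eta)\,d\eta,\qquad w(\eta)=(2\pi)^{-d(k-1)}\prod_{a=1}^k\widehat V(\eta_a).$$
Here $\eta$ ranges over the subspace $\eta_1+\dots+\eta_k=0$, and $d\eta$ is Lebesgue measure in any $k-1$ of the variables. For $a\ne b$, eliminate $\eta_b$ and apply Cauchy–Schwarz in $\eta_a$ to get
$$\int\langle\eta_a\rangle^m\langle\eta_b\rangle^m\,|w(\eta)|\,d\eta\le\|V\|_{H^m}^2M^{k-2}.\tag{7}$$

Given $s$, the variable $\eta\cdot Y$ is a centred Gaussian. Write its variance as $2\sigma^2$, with $\sigma=\sigma(s,\eta)\ge0$. Let $\theta$ be the first coordinate of a uniform unit vector in $\mathbb R^{q_k+1}$, and take $s,\theta,\rho_{q_k}$ independent. Then $\theta\rho_{q_k}$ is a centred Gaussian of variance $2$, so $\eta\cdot Y$ has the same law as $\sigma\theta\rho_{q_k}$. By Fubini's theorem and the symmetry of $\theta$, (5) holds with
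$$g_k(t)=\int\mathbb E\cos(t\sigma\theta)\;w(\eta)\,d\eta.\tag{8}$$

It remains to bound $\sigma$. For $a\ge2$ put $r=s_1+\dots+s_{a-1}$. Given $s$, the vertex $Y_a$ has density $(4\pi)^{d/2}G_rG_{1-r}=G_{r(1-r)}$, and hence covariance $2r(1-r)I\le\frac12I$. Minkowski's inequality gives $\sigma\le\frac12\sum_a|\eta_a|$. For later use, note also that
$$\sigma=\sqrt{s_1s_2}\,|\eta_2|\qquad\text{when }k=2.\tag{9}$$
Since the $\eta_a$ sum to zero, $|\eta_a|^2\le\sum_{b\ne a}|\eta_a||\eta_b|$. Thus $\sigma^2\le\sum_{a<b}|\eta_a||\eta_b|$, and so
$$\sigma^j\le k^j\sum_{a<b}\langle\eta_a\rangle^m\langle\eta_b\rangle^m\qquad(0\le j\le2m).$$
By (7) and dominated convergence, (8) is of class $C^{2m}$ and satisfies (6).

**Case 2: $\widehat V\notin L^1$ and $k\ge3$.** Then $d\le3$, by the definition of $X_d$. In these dimensions $V\in H^2$ would imply $\widehat V\in L^1$ by Cauchy–Schwarz. So only $m=0$ and $m=1$ can occur.

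Since $q_k=2k-d\ge2k-3$, Lemma 5 gives (5) with the even function
$$g_k(t)=\mathbb E\,F_k(tu).$$
The $dk$ coordinates of $u$ are bounded by $1$. It therefore suffices to show that $F_k\in C^{2m}(\mathbb R^{dk})$, with all partial derivatives of order at most $2m$ bounded by $k\|V\|_{H^m}^2\|V\|_\infty^{k-2}$.

Consider any function
$$y\mapsto\int f_1(x+y_1)\cdots f_k(x+y_k)\,dx\tag{10}$$
with two factors in $L^2$ and the others in $L^\infty_c$. It is bounded by the product of the corresponding norms. It is also continuous. Indeed, the bound lets us approximate the two $L^2$ factors by elements of $L^\infty_c$. All factors then lie in $L^k$, and we use Hölder's inequality and continuity of translation in $L^k$. This settles $m=0$.

If $V\in H^1$, the distributional derivatives $\nabla_{y_a}F_k$, and $\nabla_{y_a}\nabla_{y_b}F_k$ for $a\ne b$, have components of the form (10). Moreover, $F_k$ is unchanged when all the $y_a$ are translated together, so
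$$\nabla_{y_a}\nabla_{y_a}F_k=-\sum_{b\ne a}\nabla_{y_a}\nabla_{y_b}F_k.$$
All distributional derivatives of order at most two are thus continuous and obey the stated bound. This settles $m=1$. ∎

## 5. Proof of parts (b), (c) and (d)

**Part (b).** The operator $\mathcal D$ acts continuously on the even functions in $\mathcal E$. Near $t=0$ this follows from $\mathcal D\phi(t)=\int_0^1\phi''(rt)\,dr$. Hence $\Lambda(f,\cdot)$ is continuous on these functions whenever $f$ is continuous and grows at most exponentially. We regard it as a distribution on $\mathbb R$ by applying it to the even part of a test function.

Put $\kappa=2(-2)^n(4\pi)^{(1-d)/2}$. Since $\mathcal D\gamma_\tau=-\gamma_\tau/(2\tau)$ and $p-2n=4-d$, the substitution $t=\sqrt\tau\,r$ gives
$$\kappa\,\Lambda(f,\gamma_\tau)=2(4\pi\tau)^{-d/2}\,\tau^2\int_0^\infty f(\sqrt\tau\,r)\,r^pe^{-r^2/4}\,dr.\tag{11}$$
Define
$$\nu_d(\phi)=\frac{2\kappa}{Z_p}\,\Lambda(1,\mathcal D\phi),\qquad
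\alpha_V(t)=\kappa\sum_{k\ge2}\frac{(-1)^k\,t^{2k-4}}{k!\,Z_{q_k}}\,g_k(t).\tag{12}$$

Integration by parts gives $Z_{q+2}=2(q+1)Z_q$. Hence $Z_{p+2l}\ge Z_p\,(2l)!/l!$, and
$$k!\,Z_{q_k}\ge Z_p\,k(k-1)\,(2k-4)!.\tag{13}$$
By (13) and (6) with $m=0$, the series in (12) converges locally uniformly to an even continuous function. The sum of the absolute values of its terms is at most $C_d\|V\|_{L^2}^2\cosh(t\sqrt M)$.

We may therefore apply (11) term by term. Using (5), we obtain
$$\nu_d(\gamma_\tau)=2(4\pi\tau)^{-d/2}(-\tau),\qquad
\Lambda(\alpha_V,\gamma_\tau)=2(4\pi\tau)^{-d/2}\sum_{k\ge2}\frac{(-\tau)^k}{k!}\,\mathbb E\,F_k(\sqrt\tau\,Y).$$
Since $F_1=\int V$, comparison with (4) shows that the identity in (b) holds for every $\phi=\gamma_\tau$. By Lemma 3 it holds for every even $\phi\in C_c^\infty$.

**Part (c).** If $V\in H^m$, then (6) and (13) show that the series (12) converges in $C^{2m}$ on bounded intervals. So $\alpha_V$ is an even $C^{2m}$ function, and
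$$\alpha_V(t)=\sum_{j=0}^ma_{j+2}\,t^{2j}+t^{2m}\varepsilon(t),\qquad\lim_{t\to0}\varepsilon(t)=0.$$
The function $\varepsilon$ grows at most exponentially, because $\alpha_V$ does. Combine (1), the identity (b) for $\gamma_\tau$, and (11). Dominated convergence gives
$$(4\pi\tau)^{d/2}\operatorname{Tr}(e^{-\tau P}-e^{\tau\Delta})=-\tau\int V\,dx+\sum_{j=0}^m\frac{Z_{p+2j}}{\kappa}\,a_{j+2}\,\tau^{j+2}+o(\tau^{m+2}).$$
Thus the heat invariants exist to this order, and $a_{j+2}(V)=\kappa\,c_{j+2}(V)/Z_{p+2j}$.

**Part (d).** The case $m=0$ is trivial. For $m\ge1$, the hypothesis for $m$ implies the hypothesis for $m-1$, so by induction $V\in H^{m-1}$. By (6), (12) and (13),
$$\alpha_V(t)=\frac{\kappa}{2Z_p}\,g_2(t)+t^2\beta(t)\qquad\text{with }\beta\in C^{2m-2}(\mathbb R).$$
Near $t=0$, both $\alpha_V$ and $t^2\beta$ equal a polynomial of degree less than $2m$ plus $O(t^{2m})$. For $\alpha_V$ this is the hypothesis together with evenness, and for $t^2\beta$ it is Taylor's theorem. The same is therefore true of $g_2$.

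The central difference
$$\delta_hf=\sum_{j=-m}^m(-1)^j\binom{2m}{m+j}f(jh)$$
annihilates polynomials of degree less than $2m$. Hence $\delta_hg_2=O(h^{2m})$ as $h\to0$. It also sends $\cos\omega t$ to $(2\sin(\omega h/2))^{2m}$. Since $V$ is real, $w=(2\pi)^{-d}|\widehat V(\eta_2)|^2$ when $k=2$. So (8) gives
$$\int_{\mathbb R^d}\mathbb E\Big[\Big(\frac{2\sin(h\sigma\theta/2)}{h}\Big)^{2m}\Big]\,|\widehat V(\eta_2)|^2\,d\eta_2\le C$$
for small $h>0$. Let $h\to0$. Fatou's lemma and (9) yield
$$\mathbb E\big[(s_1s_2)^m\theta^{2m}\big]\int_{\mathbb R^d}|\xi|^{2m}\,|\widehat V(\xi)|^2\,d\xi\le C.$$
The expectation is positive, so $V\in H^m$. This completes the proof of the theorem. ∎

**Remark 1.** The proof also gives the bound stated after the theorem in [1]:
$$|\alpha_V(t)|\le C_d\|V\|_{L^2}^2\cosh\big(t\|V\|_{X_d}^{1/2}\big).$$
Here $\|V\|_{X_d}$ is $(2\pi)^{-d}\|\widehat V\|_{L^1}$ for $d\ge4$ and $\|V\|_\infty$ for $d\le3$. For $d\ge4$ the bound was obtained in the proof of (b). For $d\le3$, the construction of Case 2 with $m=0$ applies to every $V\in L_c^\infty$ with $M=\|V\|_\infty$. By uniqueness it yields the same $\alpha_V$.

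**Remark 2.** Formula (12) gives $\nu_1(\phi)=-\int_0^\infty t\phi(t)\,dt$. This agrees with the first-order term $-t\operatorname{Tr}\big(V\sin(t|D|)/|D|\big)=-\frac12|t|\int V$ of the wave trace in one dimension. The explicit formulas for $\nu_d$ and $\alpha_V$ in the arXiv version of [1] differ from ours by constant factors, which do not enter the statement of the theorem.

## References

1. H. F. Smith, *On the trace of the wave group and regularity of potentials*, Ann. Inst. Fourier 73 (2023), 1453–1488. arXiv:2104.00833.
2. H. F. Smith and M. Zworski, *Heat traces and existence of scattering resonances for bounded potentials*, Ann. Inst. Fourier 66 (2016), 455–475. arXiv:1411.5420.
3. H. F. Smith, *On the trace of Schrödinger heat kernels and regularity of potentials*, Trans. Amer. Math. Soc. 371 (2019). arXiv:1809.05614.
4. R. Bañuelos and A. Sá Barreto, *On the heat trace of Schrödinger operators*, Comm. Partial Differential Equations 20 (1995), 2153–2164.
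5. A. Sá Barreto and M. Zworski, *Existence of resonances in potential scattering*, Comm. Pure Appl. Math. 49 (1996), 1271–1280.
6. Y. Kannai, *Off diagonal short time asymptotics for fundamental solutions of diffusion equations*, Comm. Partial Differential Equations 2 (1977), 781–830.
7. J. Pitman, *Brownian motion, bridge, excursion, and meander characterized by sampling at independent uniform times*, Electron. J. Probab. 4 (1999), no. 11, 1–33.
8. E. Lukacs, *Characteristic Functions*, 2nd ed., Griffin, London, 1970.
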